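\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proofsect}[1]{\par\medskip\noindent{\scshape #1.}\hskip0.5cm}{\qed\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathbb M}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\blambda}{\boldsymbol\lambda}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title[Random partitions with counter terms]{Phase diagram and phase selection for random combinatorial partitions with counter terms}
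\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the phase diagram of the Huang--Yang--Luttinger (HYL) model of random partitions, in which a negative counter term acts on every cycle length. Adams and Dickson found a chemical potential with two simultaneous zeroes of the rate function, for dimensions $d\ge3$ and a sufficiently weak counter term. We treat every dimension $d\ge1$, every temperature and all couplings $a>b>0$. There is always exactly one transition. It is of first order, with exactly two zeroes, unless $d\ge5$ and $b$ is at most an explicit threshold. We then solve the concentration of measure problem at coexistence. The condensate is a single cycle whose length has Gaussian fluctuations, and in volume $V$ the odds of condensation are asymptotic to an explicit multiple of $V^{(1-d)/2}$. Thus the phase without condensate is selected for $d\ge2$, and both phases survive for $d=1$.
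\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the condensation transition of random partitions whose Hamiltonian rewards putting many particles into cycles of one common length.

\subsection{The reference measure}
A partition of an integer is recorded by its occupation numbers, the $k$-th of which counts the parts, or \emph{cycles}, of length $k$. Measures with independent occupation numbers are the multiplicative measures of Vershik \cite{Ver96}. The one we need describes the cycles of the ideal Bose gas at inverse temperature $\beta>0$ in the box $\Lambda_N=[-N,N]^d$, of volume $V=(2N)^d$. Under it the occupation numbers $\mathcal N_k$ are independent Poisson variables with means $Vq_k$, where
\begin{equation}\label{bose}
q_k=(4\pi\beta)^{-d/2}k^{-1-d/2},\qquad k\in\N .
\end{equation}
Let $\nu_N$ be the law on $\ell_1(\R_+)$ of the empirical cycle count $\blambda_N=(\mathcal N_k/V)_{k\in\N}$. We write $\bar q=\sum_kq_k$, $D(x)=\sum_kkx_k$ and $D_K(x)=\sum_{k\le K}kx_k$.

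\subsection{The model}\label{sec-model}
For $a>b>0$ and $\mu\in\R$, the HYL model of Adams and Dickson \cite{AD22} is
\[
H_\mu(x)=-\mu D(x)+\frac a2D(x)^2-\frac b2\sum_{k}k^2x_k^2,\qquad
\nu_{N,\mu}(\d x)=\frac{\e^{V\bar q-\beta VH_\mu(x)}}{Z_N(\mu)}\,\nu_N(\d x),
\]
with normalising constant $Z_N(\mu)$. They prove a large deviation principle whose rate function is $F_\mu-\inf F_\mu$, where
\begin{equation}\label{F}
F_\mu(x)=\sum_k\frac{x_k}\beta\Big(\log\frac{x_k}{q_k}-1\Big)+H_\mu(x)-\frac{(\mu-aD(x))_+^2}{2(a-b)},
\end{equation}
and $F_\mu(x)=\infty$ if $D(x)=\infty$. The last term accounts for mass that has escaped to diverging cycle lengths. The density of this mass and the total density are
\[
\Delta(x)=\frac{(\mu-aD(x))_+}{a-b},\qquad \varrho(x)=D(x)+\Delta(x).
\]
We call a minimiser $\xi$ of $F_\mu$ \emph{normal} if $\Delta(\xi)=0$ and \emph{condensed} otherwise. The pressure is $p(\mu)=-\inf F_\mu$.

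The reference weights in \cite{AD22} carry a further factor $\e^{\beta\alpha k}$ with $\alpha\le0$. The resulting measure is $\nu_{N,\mu+\alpha}$, so nothing is lost by taking $\alpha=0$.

\subsection{Earlier work, summary and organisation}
The main theorem of \cite{AD22} gives a value $\mu^*$ at which $F_\mu$ has two minimisers. It assumes
\begin{equation}\label{old}
d\ge3,\qquad b<\min\big\{a,(\beta q_1)^{-1}\e^{-\beta\mu_{\rm p}/a}\big\},\qquad
\mu_{\rm p}:=-\frac a{b\beta}\sum_k\frac1kW_0(-b\beta k^2q_k),
\end{equation}
and a slope condition if $d\ge5$. Here $W_0$ is the principal branch of the Lambert function, so the definition of $\mu_{\rm p}$ already requires $b\beta q_1\le1/\e$. For fixed $a,b$ this excludes all high temperatures. The purpose of \eqref{old} is to remove stationary points that use the other real branch $W_{-1}$ in some coordinate. How the measure is shared between the two minimisers is posed in \cite{AD22} as an open problem.

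More is known for two related models. In the original one \cite{HYL57} the counter term acts on momentum states, and the pressure was found in \cite{BLP88,BDLP90}. In the \emph{partial} cycle model the counter term acts only on lengths above a diverging cut-off. The short cycles then keep the convex free energy of the ideal gas, and the variational problem is two-dimensional. It is solved in \cite{AD21}. For $d\ge3$, Dickson and Vogel \cite{DV24} obtain sharp asymptotics and the infinite-volume limit of the partial model away from the transition point. They also show that its pressure is strictly smaller than that of the model considered here. Both \cite{AD21} and \cite{DV24} leave the limiting measure at coexistence open.

We remove all the restrictions \eqref{old} and give a necessary and sufficient condition for coexistence (Theorem~\ref{thm-phase}). The branch $W_{-1}$ cannot be discarded in this generality, because global minimisers do use it (Remark~\ref{rem-branch}). Instead we test a minimiser against macroscopic transfers of mass between cycle lengths. This shows that $W_{-1}$ can occur only at length one, and that it causes no further transition there. The same analysis shows that coexisting minimisers are non-degenerate. We use this to compute the weight of each phase up to a factor $1+o(1)$ (Theorem~\ref{thm-sharp}), which answers the question of \cite{AD22} (Corollary~\ref{cor-select}).

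Several ingredients are borrowed. The stationarity equations are those of \cite{AD22}, and treating the condensate as an extra variable follows \cite{BLP88,AD21}. Our Laplace expansion follows the usual scheme for sums of independent vectors, see \cite{Bol86}. Combining such an expansion with one long cycle is close to the method of \cite{DV24}. For zero-range processes, selection of a phase by a polynomial prefactor appears in \cite{GS08}, and the critical window is studied in \cite{AGL13}. The proofs below do not depend on results of these papers.

Section~\ref{sec-results} states the results, and Sections~\ref{sec-var} and~\ref{sec-sharp} prove them. Appendix~\ref{app-W} lists the properties of the Lambert function that we use. Appendix~\ref{app-one} contains two estimates needed only for $d=1$.

\section{Variational analysis, criticality and condensation}\label{sec-results}

\subsection{Variational analysis and the pressure}
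Our first theorem holds for the functional \eqref{F} with any positive weights satisfying
\begin{equation}\tag{Q}\label{Q}
k^2q_k\le q_1\ \text{ for all }k,\qquad\text{or}\qquad q_k=q_1k^{-3/2}\ \text{ for all }k .
\end{equation}
The weights \eqref{bose} satisfy the first alternative for $d\ge2$ and the second for $d=1$. The order of the transition is decided by the condition
\begin{equation}\tag{C}\label{C}
b\beta k^2q_k<\frac1\e\ \text{ for all }k,\qquad\text{and}\qquad
\sum_k\frac{-W_0(-b\beta k^2q_k)}{1+W_0(-b\beta k^2q_k)}\le1-\frac ba .
\end{equation}

\begin{theorem}[\textbf{Phase diagram}]\label{thm-phase}
Assume \eqref{Q}, and let $\beta>0$ and $a>b>0$. There is $\mu^*\in(0,\infty)$ with the following properties.
\begin{enumerate}[(a)]
\item For $\mu\ne\mu^*$ the functional $F_\mu$ has exactly one minimiser $\xi(\mu)$. It is normal for $\mu<\mu^*$ and condensed for $\mu>\mu^*$.
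\item If \eqref{C} fails, then $F_{\mu^*}$ has exactly two minimisers, a normal one $\xi^1$ and a condensed one $\xi^2$, and
\begin{equation}\label{order}
D(\xi^2)<\frac{\mu^*}a<D(\xi^1)=\varrho(\xi^1)<\varrho(\xi^2).
\end{equation}
If \eqref{C} holds, then $\mu^*=\mu_{\rm p}$, and $F_{\mu^*}$ has exactly one minimiser, which is normal.
\item The pressure is real analytic on $\R\setminus\{\mu^*\}$, with $p'(\mu)=\varrho(\xi(\mu))$. It is differentiable at $\mu^*$ if and only if \eqref{C} holds.
\item Every minimiser satisfies $b\beta k^2\xi_k<1$ for all $k\ge2$.
\end{enumerate}
\end{theorem}

For the weights \eqref{bose}, the series $\sum_kk^2q_k$ diverges when $d\le4$, so \eqref{C} fails. When $d\ge5$ the series in \eqref{C} increases continuously from $0$ to $\infty$ as $b$ runs through $(0,1/(\e\beta q_1))$. Hence it equals $1-b/a$ at exactly one value $b_{\rm c}=b_{\rm c}(d,\beta,a)\in(0,a)$.

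\begin{cor}
The HYL model has two simultaneous minimisers at $\mu^*$ if and only if $d\le4$, or $d\ge5$ and $b>b_{\rm c}$.
\end{cor}

\begin{remark}
The weights $q_k\e^{\beta\alpha k}$ satisfy \eqref{Q} for $d\ge2$ and $\alpha\le0$. So Theorem~\ref{thm-phase} covers every functional to which the coexistence theorem of \cite{AD22} refers. In the range \eqref{old}, the slope condition of \cite{AD22} is the negation of \eqref{C}.\hfill$\diamond$
\end{remark}

\subsection{Criticality and condensation}
In this subsection the weights are \eqref{bose}. Put $A=a/b$. For a minimiser $\xi$ of $F_\mu$ let $w_k=b\beta k^2\xi_k$ and define
\[
\mathsf C(\xi)=\begin{cases}
\Big(\big[Aw_1+(1-w_1)(1+A\hat\chi)\big]\prod_{k\ge2}(1-w_k)\Big)^{-1/2},&\xi\text{ normal},\\[1.5ex]
q_1\Delta(\xi)^{-1-d/2}\Big(\frac{b\beta}{2\pi}(A-1-A\chi)\prod_{k\ge1}(1-w_k)\Big)^{-1/2},&\xi\text{ condensed},
\end{cases}
\]
where $\chi$ and $\hat\chi$ are the sums of $w_k/(1-w_k)$ over $k\ge1$ and over $k\ge2$. Fix $\delta>0$, with $2\delta<\varrho(\xi^2)-\varrho(\xi^1)$ in case of coexistence, and let
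\[
\Acal_N(\xi)=\{|D(\blambda_N)-\varrho(\xi)|<\delta\}.
\]
Let $\mathsf L_1\ge\mathsf L_2$ be the lengths of the two longest cycles, counted with multiplicity.

\begin{theorem}[\textbf{Sharp asymptotics}]\label{thm-sharp}
Let $d\ge1$, $\beta>0$, $a>b>0$ and $\mu\in\R$, with $\mu\neq\mu^*$ if \eqref{C} holds. Let $\mu_N=\mu+o(V^{-1/2})$. Under $\nu_{N,\mu_N}$, the union of the events $\Acal_N(\xi)$ over the minimisers of $F_\mu$ has probability tending to one. For each minimiser $\xi$ the following holds.
\begin{enumerate}[(a)]
\item We have $\mathsf C(\xi)\in(0,\infty)$ and
\[
Z_N(\mu_N)\,\nu_{N,\mu_N}(\Acal_N(\xi))\sim\mathsf C(\xi)\,\e^{\beta V[p(\mu)+(\mu_N-\mu)\varrho(\xi)]}\times
\begin{cases}1,&\xi\text{ normal},\\V^{(1-d)/2},&\xi\text{ condensed}.\end{cases}
\]
\item Conditionally on $\Acal_N(\xi)$, we have $\blambda_N\to\xi$ and $D(\blambda_N)\to\varrho(\xi)$ in probability. If $\xi$ is normal, then $\mathsf L_1=O(\log V)$ in probability. If $\xi$ is condensed, then $\mathsf L_2=O(\log V)$ in probability, and $V^{-1/2}(\mathsf L_1-V\Delta(\xi))$ converges in law to a centred Gaussian variable with variance
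\[
\frac{1+A\chi}{b\beta(A-1-A\chi)} .
\]
\end{enumerate}
\end{theorem}

The order parameter used in \cite{AD22} is
\[
\Delta^{\rm HYL}(\mu)=\lim_{K\to\infty}\lim_{N\to\infty}\E_{\nu_{N,\mu}}[D-D_K].
\]

\begin{cor}[\textbf{Phase selection}]\label{cor-select}\leavevmode
\begin{enumerate}[(a)]
\item Suppose that \eqref{C} fails, and let $\mathsf K=\mathsf C(\xi^2)/\mathsf C(\xi^1)$. For $t\in\R$ and
\[
\mu_N=\mu^*+\frac{\frac{d-1}2\log V+t}{\beta V(\varrho(\xi^2)-\varrho(\xi^1))}
\qquad\text{we have}\qquad
\nu_{N,\mu_N}(\Acal_N(\xi^2))\to\frac{\mathsf K\e^t}{1+\mathsf K\e^t}.
\]
The measures $\nu_{N,\mu^*}$ converge weakly to $\delta_{\xi^1}$ if $d\ge2$, and to $(\delta_{\xi^1}+\mathsf K\delta_{\xi^2})/(1+\mathsf K)$ if $d=1$.
\item The order parameter exists for all parameter values. It equals $\Delta(\xi(\mu))$ for $\mu\ne\mu^*$. At $\mu^*$ it equals $0$ if $d\ge2$, and $\Delta(\xi^2)\mathsf K/(1+\mathsf K)$ if $d=1$.
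\end{enumerate}
\end{cor}

\begin{remark}[\textbf{Conclusion}]
The concluding remark on the HYL model in \cite{AD22} assigns the value $\Delta(\xi^2)$ to $\Delta^{\rm HYL}(\mu^*)$. By Corollary~\ref{cor-select} this is only the limit from the right. The same remark leaves open whether $\Delta(\xi^2)$ equals $D(\xi^1)-D(\xi^2)$. By \eqref{order} it is always strictly larger. We do not treat the boundary case $a=b$, or the fluctuations at $\mu^*$ when the transition is continuous.\hfill$\diamond$
\end{remark}

\section{Variational analysis -- Proofs}\label{sec-var}

\subsection{Rescaling and compactness}
Put $m=\beta\mu$, $\theta_k=b\beta kq_k$ and $u_k=b\beta kx_k$. Recall that $A=a/b>1$, and note that $\theta_k\le\theta_1$ under \eqref{Q}. For $u\in\ell_1(\R_+)$ and $v\ge0$ let $r=\|u\|_1+v$ and
\[
\Phi_m(u,v)=\sum_k\psi_k(u_k)-\frac{v^2}2-mr+\frac A2r^2,\qquad
\psi_k(y)=\frac yk\Big(\log\frac y{\theta_k}-1\Big)-\frac{y^2}2 .
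\]
This is a strictly convex quadratic function of $v$. Its minimum over $v\ge0$ is $b\beta^2F_\mu(x)$, attained at $v=b\beta\Delta(x)$. So the minimisers of $F_\mu$ and of $\Phi_m$ correspond to each other, with $r=b\beta\varrho$, and normal means $v=0$. We write $\Phi_m^*=\inf\Phi_m$. The first term of $\psi_k$ is at least $-\theta_k/k$, which is summable. Therefore
\begin{equation}\label{coercive}
\Phi_m(u,v)\ge-b\beta\bar q-mr+\tfrac12(A-1)r^2 .
\end{equation}
In particular $m\mapsto\Phi_m^*$ is finite and concave, hence continuous.

\begin{lemma}\label{lem-compact}
Let $m_n\to m$ and $\limsup_n\Phi_{m_n}(u^n,v^n)\le\Phi_m^*$. There is a minimiser $(u,v)$ of $\Phi_m$ such that, along a subsequence, $r^n\to r$ and $u^n_k\to u_k$ for all $k$. If all $v^n$ vanish and $v>0$, we may also arrange that $u^n_{j_n}\to v$ for some $j_n\to\infty$.
\end{lemma}

\begin{proofsect}{Proof}
By \eqref{coercive} the $r^n$ are bounded. Pass to a subsequence along which $r^n\to r$ and $u_k^n\to u_k$, and put $v=r-\|u\|_1\ge0$. Let
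\[
v_*=\lim_{K\to\infty}\limsup_{n\to\infty}\max\Big\{v^n,\sup_{k>K}u_k^n\Big\}\le v .
\]
A sum of squares of non-negative numbers is at most their maximum times their sum. Hence $\limsup_n(\|u^n\|_2^2+(v^n)^2)\le\|u\|_2^2+v_*v$. With Fatou's lemma for the entropy terms, this gives
\[
\Phi_m^*\ge\Phi_m(u,v)+\tfrac12v(v-v_*).
\]
So $(u,v)$ is a minimiser and $v_*=v$. A diagonal argument yields the indices $j_n$.
\end{proofsect}

In particular minimisers exist, and they have subsequential limits which are minimisers.

\subsection{Necessary conditions}
We use the functions $E(w)=w-1-\log w$, $w_\pm$, $\phi$ and $\gamma$ of Appendix~\ref{app-W}. Set
\[
E_k(s)=ks-\log(\e k\theta_k),\qquad R(s)=\sum_k\frac{w_-(E_k(s))}k,\qquad \chi(s)=\sum_k\phi(E_k(s)),
\]
and let $\hat R,\hat\chi$ be the same sums over $k\ge2$. By \eqref{W1},
\begin{equation}\label{decay}
w_-(E_k(s))/k\le\e\theta_k\e^{-ks}\qquad\text{whenever }E_k(s)\ge0 .
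\end{equation}
So $R$ is real analytic on the open half-line $J=\{s>0\colon E_k(s)>0\text{ for all }k\}$. There $R'=-\chi$, and $\chi$ is strictly decreasing. The analogous statements hold for $\hat R$ and $\hat\chi$. Condition \eqref{C} says that all $E_k(0)$ are positive and $\chi(0)\le1-1/A$. Note also that
\begin{equation}\label{deriv}
\psi_k'(y)+s=\big(E_k(s)-E(ky)\big)/k .
\end{equation}

To a minimiser $(u,v)$ we always attach $s=Ar-m$ and $w_k=ku_k$. For $x\in[0,1]$ let $h(x)=x+(1-x)\log(1-x)$, so that $h(x)\le x$.

\begin{lemma}\label{lem-nec}
Let $(u,v)$ be a minimiser of $\Phi_m$.
\begin{enumerate}[(a)]
\item We have $s\ge0$, $v\in\{0,s\}$, and $u_k>0$, $E(w_k)=E_k(s)$ for all $k$.
\item We have $1/w_j+1/w_k\ge2$ for $j\ne k$. If $v>0$, then $w_k\le1/2$ for all $k$.
\item Let $v=0$. For finitely supported $(\delta_k)$ with $0\le\delta_k\le u_k$,
\begin{equation}\label{merge}
s\sum_k\delta_k+\sum_k\frac{u_k}kh\Big(\frac{\delta_k}{u_k}\Big)\ge\frac12\Big(\sum_k\delta_k\Big)^2+\frac12\sum_k\delta_k^2 .
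\end{equation}
In particular $ks>w_k-1$, or equivalently $u_k<\e\theta_k$, for all $k$.
\item If $s=0$, then \eqref{C} holds.
\end{enumerate}
\end{lemma}

\begin{proofsect}{Proof}
(a) Since $\psi_k'(0+)=-\infty$, we have $u_k>0$ and $\psi_k'(u_k)+s=0$. Now use \eqref{deriv}. The derivative $\partial_v\Phi_m=s-v$ is non-negative, and it vanishes if $v>0$.

(b) We have $\psi_k''(u_k)=1/w_k-1$. Take the second derivative along a transfer of mass between $u_j$ and $u_k$, or between $v$ and $u_k$.

(c) Move $\delta_k$ from each $u_k$ to $v$. This preserves $r$, and
\[
\psi_k(u_k-\delta_k)-\psi_k(u_k)=s\delta_k+\frac{u_k}kh(\delta_k/u_k)-\frac{\delta_k^2}2 .
\]
This gives \eqref{merge}. Using a single index, we get $ksx+h(x)-w_kx^2\ge0$ on $[0,1]$. As $h'(1-)=+\infty$, the left side cannot vanish at $x=1$. Finally, $ks-w_k+1=\log(\e\theta_k/u_k)$ by (a).

(d) Here $v=0$. By (c) all $w_k<1$, so $E_k(0)=E(w_k)>0$. Let $X=\sum_{k\le K}w_k/(1-w_k)$ and $\lambda=A/(1+AX)$. Raise $v$ to $\eps$ and lower $u_k$ by $\eps\lambda w_k/(1-w_k)$ for $k\le K$. At $\eps=0$ the first derivative of $\Phi_m$ vanishes, and the second is
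\[
-1+\lambda^2X+A(1-\lambda X)^2=\lambda-1 .
\]
Thus $\lambda\ge1$, that is, $X\le1-1/A$. Let $K\to\infty$.
\end{proofsect}

By (a), each $w_k$ is one of the two numbers $w_\pm(E_k(s))$. By \eqref{deriv}, the function $y\mapsto\psi_k(y)+sy$ increases between the two points $w_\pm(E_k(s))/k$ and decreases elsewhere. By \eqref{W3}, the height of this barrier is $\gamma_k^2/2$, where
\[
\gamma_k=\gamma(E_k(s))/k .
\]
The corresponding function for the condensate is $sv-v^2/2$, with a barrier of height $\gamma_\infty^2/2$, where $\gamma_\infty=s$. The next lemma says that a minimiser can sit on top of a barrier only if that barrier is the lowest.

\begin{lemma}[\textbf{Comparison of barriers}]\label{lem-barrier}
Let $(u,v)$ be a minimiser. Suppose that $j\in\N$ and $w_j\ge1$, or that $j=\infty$ and $v>0$. Then $\gamma_j\le\gamma_k$ for all $k\in\N\cup\{\infty\}$.
\end{lemma}

\begin{proofsect}{Proof}
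Regard $v$ as the coordinate with index $\infty$, and let $k\ne j$. Lower coordinate $j$ to the foot of its barrier, which is $w_-(E_j(s))/j$ or $0$, and add the freed mass to coordinate $k$. As $r$ is preserved, $\Phi_m$ changes by the same amount as
\[
\sum_i\big(\psi_i(u_i)+su_i\big)+sv-\frac{v^2}2 .
\]
The $j$-th term falls by $\gamma_j^2/2$. Coordinate $k$ starts at the foot or the top of its barrier and moves to the right, so the $k$-th term rises by at most $\gamma_k^2/2$.
\end{proofsect}

\begin{prop}\label{prop-branch}
Every minimiser satisfies $w_j<1$ for all $j\ge2$.
\end{prop}

\begin{proofsect}{Proof}
The second alternative in \eqref{Q} is treated in Appendix~\ref{app-one}. Under the first,
\begin{equation}\label{gap}
E_k(s)\ge E_1(s)+(k-1)s .
\end{equation}
Suppose that $w_j\ge1$ with $j\ge2$. Then $v=0$ and $s>0$ by Lemma~\ref{lem-nec}(b),(c). Since $\gamma'>1$ by \eqref{W4},
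\[
j\gamma_j=\gamma(E_j(s))>\gamma(E_1(s))+(j-1)s\ge j\min\{\gamma_1,\gamma_\infty\}.
\]
This contradicts Lemma~\ref{lem-barrier}.
\end{proofsect}

\subsection{Uniqueness within each phase}
Let $\sigma(z)=z-\log(z/\theta_1)$, so that $E_1(\sigma(z))=E(z)$. By Proposition~\ref{prop-branch}, a normal minimiser is determined by $u_1$. Indeed $s=\sigma(u_1)$ and $w_k=w_-(E_k(s))$ for $k\ge2$. Moreover $m=\mathsf m(u_1)$, where
\begin{equation}\label{m}
\mathsf m(z)=A\big(z+\hat R(\sigma(z))\big)-\sigma(z),\qquad
\mathsf m'(z)=A-\Big(1-\frac1z\Big)\big(1+A\hat\chi(\sigma(z))\big).
\end{equation}

\begin{lemma}\label{lem-susc}
Suppose that a minimiser has $u_1\ge1$, and let $z\in[1,u_1]$. Then $\sigma(z)>0$, $E_k(\sigma(z))>0$ for $k\ge2$, and $(z-1)\hat\chi(\sigma(z))\le1$.
\end{lemma}

\begin{proofsect}{Proof}
By Lemma~\ref{lem-nec}(b),(c) we have $z<\e\theta_1$, so $\sigma:=\sigma(z)>z-1\ge0$. Under the first alternative in \eqref{Q}, \eqref{gap} gives $E_k(\sigma)\ge(k-1)\sigma$. Then \eqref{W2} gives $\hat\chi(\sigma)\le1/\sigma$, and the claim follows. For the second alternative see Appendix~\ref{app-one}.
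\end{proofsect}

\begin{prop}\label{prop-unique}
Fix $m\in\R$.
\begin{enumerate}[(a)]
\item There is at most one normal minimiser. If it has $s>0$, then $\mathsf m'(u_1)>0$.
\item There is at most one condensed minimiser. It satisfies $s\in J$, $m=AR(s)+(A-1)s$ and $A-1-A\chi(s)>0$.
\item If both exist, then the condensed one has the strictly larger value of $r$.
\end{enumerate}
\end{prop}

\begin{proofsect}{Proof}
(a) Given a normal minimiser $u$, we show that $\mathsf m$ is defined and strictly increasing on $(0,u_1]$. Applied to the larger of two candidates, this proves uniqueness. On $(0,\min\{u_1,1\}]$ the function $\sigma$ is strictly decreasing, and $\hat R\circ\sigma$ is defined and finite at the right endpoint. Since $\hat R$ is decreasing, $\mathsf m$ is defined and strictly increasing on this interval. Also $\mathsf m'\ge A$ there, wherever $\sigma>0$. For $1<z\le u_1$, Lemma~\ref{lem-susc} and \eqref{m} give
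\[
\mathsf m'(z)\ge A-\Big(1-\frac1z\Big)-\frac Az=(A-1)\Big(1-\frac1z\Big)>0 .
\]

(b) For $t\in J$ put $u_k(t)=w_-(E_k(t))/k$, $v(t)=(m+t)/A-R(t)$ and
\[
G(t)=\sum_k\big(\psi_k(u_k(t))+tu_k(t)\big)+\frac{t^2}2-\frac{(m+t)^2}{2A}.
\]
Then $G'(t)=t-v(t)$, and $G''=1-1/A-\chi$ is strictly increasing. By Lemma~\ref{lem-nec}(a),(b), a condensed minimiser has $s\in J$ and equals $(u(s),v(s))$, with $v(s)=s>0$. This gives the formula for $m$. For $t$ near $s$ we have $v(t)>0$, and so
\[
G(t)=\Phi_m(u(t),v(t))+\tfrac12(v(t)-t)^2\ge\Phi^*_m=G(s).
\]
If $G''(s)\le0$, then $G''<0$ and hence $G'>0$ to the left of $s$, which is impossible at a local minimum. So $s$ lies in the interval $\{G''>0\}$, and $G'$ has at most one zero there.

(c) Let $(u,0)$ and $(u',v')$ be the two minimisers. Since $s-s'=A(r-r')$, we must exclude $s\ge s'$. Assume it holds. If $u_1\le1$, then $r=R(s)\le R(s')<r'$, a contradiction. If $u_1>1$, then Lemma~\ref{lem-barrier}, applied to each minimiser, gives
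\[
\gamma(E_1(s))-s\le0\le\gamma(E_1(s'))-s' .
\]
Since $\gamma'>1$, this forces $s=s'=\gamma(t)$, where $t=E_1(s)>0$. Then $r=r'$ and $u_k=u_k'$ for $k\ge2$. Hence $w_+(t)-w_-(t)=v'=\gamma(t)$, which contradicts \eqref{W4}.
\end{proofsect}

\subsection{Proof of Theorem~\ref{thm-phase}}
Part (d) is Proposition~\ref{prop-branch}. Let $I_0$ be the set of $m$ for which a normal minimiser exists, and $I_1$ the set for which a condensed one exists. Then $I_0\cup I_1=\R$.

\step{Step 1: \eqref{C} holds.} A normal minimiser has $u_1<\e\theta_1<1$, so $m=AR(s)-s\le AR(0)$. A condensed minimiser has $m=AR(s)+(A-1)s>AR(0)$, because $A-1-A\chi>0$ on $(0,\infty)$. With Proposition~\ref{prop-unique} this proves (a) and (b), with $\beta\mu^*=AR(0)=\beta\mu_{\rm p}$. Note that $s=0$ only at $\mu^*$.

\step{Step 2: \eqref{C} fails.} By Lemma~\ref{lem-nec}(d), all minimisers have $s>0$. Suppose that minimisers $(u^n,v^n)$ at $m_n\to m$ converge to $(u,v)$ as in Lemma~\ref{lem-compact}. Then $s^n\to s>0$. By Proposition~\ref{prop-branch}, \eqref{decay} and dominated convergence, $v^n\to v$. As $v^n\in\{0,s^n\}$, the minimisers eventually have the same type as their limit. In particular $I_0$ and $I_1$ are closed.

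We have $I_1\subset(0,\infty)$ by Proposition~\ref{prop-unique}(b). For a normal minimiser, \eqref{merge} with $\delta_k\uparrow u_k$ gives $r\le2s+2$. If $s\ge1$, then $u_1<\e\theta_1$ and \eqref{decay} give $r\le2\e\theta_1$. So $m\le Ar\le A\max\{4,2\e\theta_1\}$, and $I_0$ is bounded above. Therefore $m^*=\min I_1$ exists, is positive and belongs to $I_0\cap I_1$.

Let $m_0\in I_0\cap I_1$. The value $r$ of a minimiser is a subgradient of the convex function $m\mapsto-\Phi_m^*$, so it is non-decreasing in $m$. By Proposition~\ref{prop-unique}(c), minimisers can therefore accumulate only at the condensed minimiser as $m\downarrow m_0$, and only at the normal one as $m\uparrow m_0$. So for some $\eps>0$,
\begin{equation}\label{local}
(m_0,m_0+\eps)\cap I_0=\emptyset,\qquad(m_0-\eps,m_0)\cap I_1=\emptyset .
\end{equation}
If $I_0\cap(m^*,\infty)$ were non-empty, it would have a least element $m_1$, by \eqref{local} at $m^*$. Then $(m^*,m_1]\subset I_1$, contradicting \eqref{local} at $m_1$. Hence $I_0=(-\infty,m^*]$ and $I_1=[m^*,\infty)$.

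Now Proposition~\ref{prop-unique} gives (a), the number of minimisers at $\mu^*=m^*/\beta$, and the last inequality in \eqref{order}. The other two inequalities say that $v>0$ for $\xi^2$ and $s>0$ for $\xi^1$.

\step{Step 3: The pressure.} By convexity and Lemma~\ref{lem-compact}, the one-sided derivatives of $-\Phi_m^*$ are the smallest and largest values of $r$ among the minimisers. This gives the formula for $p'$ and the statement at $\mu^*$. Away from $\mu^*$ we have $s>0$, and $u_1$ and $s$ are continuous in $m$ by uniqueness and Lemma~\ref{lem-compact}. They solve $m=\mathsf m(u_1)$ below $\mu^*$ and $m=AR(s)+(A-1)s$ above $\mu^*$. Both right sides are analytic, with positive derivative by Proposition~\ref{prop-unique}. So $s$ and $r=(m+s)/A$ are analytic in $m$.\qed

\begin{remark}\label{rem-branch}
Part (d) does not extend to $k=1$. Suppose that $\log(\e\theta_1)\ge2A$. A normal minimiser with $u_1\le1$ has $s\ge\log(\e\theta_1)$, and $u_k\le\e^{-(k-1)s}$ by \eqref{decay}. So $r\le2$ and $m=Ar-s\le0$. For $0<\mu<\mu^*$ the minimiser therefore has $u_1>1$, that is, its first coordinate lies on the branch $W_{-1}$.\hfill$\diamond$
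\end{remark}

\section{Sharp asymptotics and condensation -- Proofs}\label{sec-sharp}
Now $\theta_k=\theta_1k^{-d/2}$. Put $L=V/(b\beta)$ and $m_N=\beta\mu_N=m+o(L^{-1/2})$. A configuration is a finitely supported sequence $n=(n_k)$ of occupation numbers. It has $u_k=kn_k/L$ and $r=\|u\|_1$. The partition function $Z_N(\mu_N)$ is the sum of the weights
\begin{equation}\label{weight}
\omega(n)=\exp\Big\{L\Big(m_Nr-\frac A2r^2+\frac12\|u\|_2^2\Big)\Big\}\prod_k\frac{(L\theta_k/k)^{n_k}}{n_k!}\le\e^{-L\Phi_{m_N}(u,0)} .
\end{equation}
The inequality uses $i!\ge(i/\e)^i$.

\subsection{Localisation}
For a normal minimiser $(u^*,0)$ of $\Phi_m$ let $\Ucal_\eps=\{u\colon\|u-u^*\|_1\le\eps\}$. For a condensed minimiser $(u^*,v^*)$ let
\[
\Ucal_\eps=\big\{u\colon|u_j-v^*|+\|u^{(j)}-u^*\|_1\le\eps\text{ for some }j\ge1/\eps\big\},
\]
where $u^{(j)}$ is $u$ with its $j$-th coordinate set to zero. For small $\eps$ the index $j$ is unique, since $u_k^*+\eps<v^*-\eps$ for all $k\ge1/\eps$.

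\begin{lemma}\label{lem-local}
Let $m\in\R$ and $\eps>0$. There is $\eta>0$ such that, for large $N$, the sum of $(1+r)\omega(n)$ over the configurations outside all the sets $\Ucal_\eps$ is at most $\e^{-L(\Phi_m^*+\eta)}$. Moreover $Z_N(\mu_N)\ge\e^{-L\Phi_m^*-o(L)}$.
\end{lemma}

\begin{proofsect}{Proof}
In $\ell_1$, coordinatewise convergence and convergence of norms together imply convergence. So Lemma~\ref{lem-compact} yields, by contradiction, an $\eta>0$ such that $\Phi_{m'}(u,0)\ge\Phi_m^*+2\eta$ whenever $|m'-m|\le\eta$ and $u$ lies outside the sets $\Ucal_\eps$. By \eqref{coercive} we may add $r$ to the right side once $r$ exceeds some constant $r_0$. The configurations with $Lr=i$ are the partitions of $i$, and there are at most $\e^{\pi\sqrt{2i/3}}$ of these \cite[Chapter~14]{Apo76}. By \eqref{weight}, the sum is at most $\e^{-L(\Phi_m^*+2\eta)+O(\sqrt L)}$.

For the lower bound take a minimiser $(u^*,v^*)$. Consider the configuration with $n_k=\lfloor Lu_k^*/k\rfloor$ for $k\le K$ and, if $v^*>0$, one more cycle of length $\lfloor Lv^*\rfloor$. By Stirling's formula its weight is $\exp\{-L\Phi_m(u^*\mathbf 1_{\{k\le K\}},v^*)-o(L)\}$. Let $K\to\infty$.
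\end{proofsect}

\subsection{Gaussian approximation}
Fix a minimiser $(u^*,v^*)$ with $s>0$. Write $r^*$ for its total mass and $w_k=ku_k^*$. By \eqref{decay}, $w_k\le Ck\e^{-ks}$. Under $\P$ let the $n_k$ be independent Poisson variables with means $Lu_k^*/k$. Then $X_k=\sqrt L(u_k-u_k^*)$ is centred, with variance $w_k$.

In the normal case put $X_0=0$ and $\M_L=\P$. In the condensed case add a variable $M\in\N$, put $X_0=(M-Lv^*)/\sqrt L$, and let $\M_L$ be the product of $\P$ with $L^{-1/2}$ times counting measure in $M$. For $x=(x_k)_{k\ge0}\in\ell_1$ let
\[
\Qcal(x)=\frac12\sum_{k\ge0}x_k^2-\frac A2\Big(\sum_{k\ge0}x_k\Big)^2 .
\]
Let $v=0$ in the normal case and $v=M/L$ in the condensed case, and let $r=\|u\|_1+v$. We claim the exact identity
\begin{equation}\label{tilt}
\e^{L(m_Nr-\frac A2r^2+\frac12\|u\|_2^2+\frac12v^2)}\prod_k\frac{(L\theta_k/k)^{n_k}}{n_k!}
=\e^{-L\Phi_m^*+L(m_N-m)r^*}\;\P(n)\;\e^{\Qcal(X)+\tau_N\sum_{k\ge0}X_k},
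\end{equation}
where $\tau_N=\sqrt L(m_N-m)\to0$. Indeed, $\theta_k=u_k^*\e^{k(s-u_k^*)}$, so the product equals
\[
\P(n)\exp\Big\{L\sum_k\big(u_k^*/k+u_k(s-u_k^*)\big)\Big\}.
\]
For $m_N=m$, the total exponent is then $L$ times a quadratic polynomial in $(u,v)$. At $(u^*,v^*)$ this polynomial has the value $-\Phi_m^*$ and is stationary in all free variables. Its quadratic part gives $\Qcal(X)$.

\begin{lemma}[\textbf{Uniform integrability}]\label{lem-ui}
There is $c>0$ such that, for all small $\eps>0$,
\[
\limsup_{N\to\infty}\int_{\{\|X\|_1\le\eps\sqrt L\}}\e^{\Qcal(X)+\frac c8\|X\|_1^2}\,\d\M_L<\infty .
\]
\end{lemma}

\begin{proofsect}{Proof}
\textbf{Step 1: The Hessian.} Let $B(x)=\frac12\sum_{k\ge1}x_k^2/w_k-\Qcal(x)$. We use the Cauchy--Schwarz inequality. In the normal case, with $x_0=0$ and $y=\sum_{k\ge2}x_k$, it gives
\begin{equation}\label{S1}
2B(x)\ge(1/w_1-1)x_1^2+y^2/\hat\chi+A(x_1+y)^2 .
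\end{equation}
In the condensed case, with $y=\sum_{k\ge1}x_k$, it gives
\begin{equation}\label{S2}
2B(x)\ge-x_0^2+y^2/\chi+A(x_0+y)^2 .
\end{equation}
These two binary forms have determinants $\mathsf m'(w_1)/\hat\chi$ and $(A-1-A\chi)/\chi$. By Proposition~\ref{prop-unique} they are positive definite. If both variables of the binary form vanish, then $2B(x)=\sum_{k\ge1}(1/w_k-1)x_k^2$, and only indices with $w_k<1$ contribute. So $B(x)>0$ for $x\ne0$.

The Hilbert space with squared norm $x_0^2+\sum_{k\ge1}x_k^2/w_k$ embeds compactly in $\ell_1$, because $\sum_kw_k<\infty$. On this space the form $2B$ is given by the identity plus a compact operator. Being positive definite, it is therefore coercive. Hence $B(x)\ge c\|x\|_1^2$ for some $c>0$. Put $\Gamma=\frac12+A^2/c+c/4$.

\step{Step 2: Large indices.} Let $U=\sum_{k>K}|X_k|$ and $0\le t\le s\sqrt L/2$. The Poisson moment generating function gives $\E\e^{\pm tX_k}\le\exp(\frac12t^2w_k\e^{ks/2})$. Since $\e^{|x|}\le|x|+2\cosh x-1$,
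\[
\E\e^{t|X_k|}\le t\sqrt{w_k}+\exp(t^2w_k\e^{ks/2})\le\exp\big(t\sqrt{w_k}+t^2w_k\e^{ks/2}\big).
\]
So $\E\e^{tU}\le\e^{\eta_K(t+t^2)}$, where $\eta_K\to0$ does not depend on $L$. Fix $K$ with $2\eta_K(\Gamma+2)^2\le1$, and let $\eps\le s/(2\Gamma+4)$. Markov's inequality with $t=(\Gamma+2)x$ gives $\P(U\ge x)\le\e^{-(\Gamma+1)x^2}$ for $1\le x\le\eps\sqrt L$. Hence $\E[\e^{\Gamma U^2};U\le\eps\sqrt L]$ is bounded in $L$.

\step{Step 3: Small indices.} Let $Y=(X_0,\dots,X_K,0,0,\dots)$. We have $\Qcal(X)\le\Qcal(Y)+\frac12U^2+A\|Y\|_1U$, and so
\[
\Qcal(X)+\frac c8\|X\|_1^2\le\Qcal(Y)+\frac c2\|Y\|_1^2+\Gamma U^2 .
\]
Let $\eps<\frac12\min_{k\le K}u_k^*$. For $1\le k\le K$ and $|x|\le\eps\sqrt L$, Stirling's formula and Taylor's theorem give
\[
\P(X_k=x)\le CL^{-1/2}\exp\Big(-\frac{x^2}{2(w_k+k\eps)}\Big)\le CL^{-1/2}\exp\Big(-\frac{x^2}{2w_k}+\frac c4x^2\Big),
\]
where the second inequality holds for small $\eps$. The integral of $\e^{\Qcal(Y)+\frac c2\|Y\|_1^2}$ over $\{\|Y\|_1\le\eps\sqrt L\}$ is thus at most a constant times a Riemann sum of
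\[
\e^{-B(Y)+\frac{3c}4\|Y\|_1^2}\le\e^{-\frac c4\|Y\|_1^2},
\]
and it is bounded. As $\M_L$ is a product measure, Step 2 completes the proof.
\end{proofsect}

Under $\P$ the sequence $(X_k)_{k\ge1}$ converges in law in $\ell_1$ to independent centred Gaussian variables with variances $w_k$. This follows from the central limit theorem and the bound $\E\sum_{k>K}|X_k|\le\sum_{k>K}\sqrt{w_k}$. Let $\M$ be this Gaussian law, multiplied in the condensed case by Lebesgue measure in $x_0$. The form $\Qcal$ is continuous on $\ell_1$ and bounded on balls. By Lemma~\ref{lem-ui} the complement of a large ball contributes uniformly little. So for bounded continuous $f$,
\begin{equation}\label{limit}
\int_{\{\|X\|_1\le\eps\sqrt L\}}f(X)\,\e^{\Qcal(X)+\tau_N\sum_kX_k}\,\d\M_L\longrightarrow\int f\e^{\Qcal}\,\d\M .
\end{equation}
For the same reason, events whose $\P$-probability tends to zero contribute $o(1)$ to the left side.

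For $w_k<1$, the factor $\e^{x_k^2/2}$ changes the variance $w_k$ into $w_k/(1-w_k)$ and multiplies the total mass by $(1-w_k)^{-1/2}$. We apply this for $k\ge2$ in the normal case and for $k\ge1$ in the condensed case. What remains is a two-dimensional Gaussian integral with the form in \eqref{S1} or \eqref{S2}. Thus
\begin{equation}\label{gauss}
\int\e^\Qcal\,\d\M=\begin{cases}
\big(w_1\mathsf m'(w_1)\prod_{k\ge2}(1-w_k)\big)^{-1/2},&v^*=0,\\[1ex]
\sqrt{2\pi}\,\big((A-1-A\chi)\prod_{k\ge1}(1-w_k)\big)^{-1/2},&v^*>0 .
\end{cases}
\end{equation}
In the condensed case, inverting the form in \eqref{S2} shows that under the normalised measure $\e^\Qcal\d\M$ the variable $x_0$ is centred Gaussian with variance $(1+A\chi)/(A-1-A\chi)$.

\subsection{Proof of Theorem~\ref{thm-sharp}}
Under the hypotheses every minimiser has $s>0$. For small $\eps$ the set $\Ucal_\eps$ belonging to $\xi$ is contained in $\Acal_N(\xi)$, and the events $\Acal_N(\xi)$ are disjoint. The asymptotic expressions in (a) equal $\e^{-L\Phi_m^*+o(L)}$. So by Lemma~\ref{lem-local} it suffices to prove (a) and (b) with $\Ucal_\eps$ in place of $\Acal_N(\xi)$.

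\step{Step 1: The normal phase.} By \eqref{m}, $w_1\mathsf m'(w_1)=Aw_1+(1-w_1)(1+A\hat\chi)$. So (a) follows from \eqref{tilt}, \eqref{limit} and \eqref{gauss}.

\step{Step 2: The condensed phase.} A configuration in $\Ucal_\eps$ with distinguished index $j$ is determined by $i=n_j$, by $M=jn_j$, and by the configuration $n'$ that remains after deleting the cycles of length $j$. The pair $(M,n')$ satisfies $\|X\|_1\le\eps\sqrt L$. The weight of the configuration is \eqref{tilt}, evaluated at $(M,n')$, times
\[
g_i(M)=\frac{(L\theta_j/j)^i}{i!},\qquad j=M/i .
\]
For $i=1$ and large $L$, every pair with $\|X\|_1\le\eps\sqrt L$ occurs. Indeed, $M\ge1/\eps$, and $n'_M=0$ because $M/L\ge v^*-\eps>u_M^*+\eps$. Here
\[
g_1(M)=\theta_1L^{-d/2}\big(v^*+X_0/\sqrt L\big)^{-1-d/2}.
\]

For $i\ge2$ let $C_0=2\e\theta_1/v^*$, and take $\eps\le v^*/2$ so small that $C_0\eps^{d/2}\le1/2$. Since $j\ge1/\eps$,
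\[
g_i(M)\le(\e L\theta_j/M)^i\le(C_0j^{-d/2})^i\le2^{-i}.
\]
The term $i=2$ is $O(L^{-d})$. The terms with $3\le i\le\sqrt M$ have $j\ge\sqrt M$ and sum to $O(L^{-3d/4})$. The remaining terms sum to at most $2^{1-\sqrt M}$. So the sum over $i\ge2$ is $o(L^{-d/2})$, uniformly in $M$. By \eqref{limit}, these configurations are negligible. The total weight of $\Ucal_\eps$ is therefore asymptotic to
\[
\e^{-L\Phi_m^*+L(m_N-m)r^*}\,\theta_1(v^*)^{-1-d/2}L^{(1-d)/2}\int\e^\Qcal\,\d\M .
\]
Substituting $\theta_1=b\beta q_1$, $v^*=b\beta\Delta(\xi)$ and $L=V/(b\beta)$ gives (a).

\step{Step 3: The conditional laws.} In both phases \eqref{limit} shows that $X$ converges in law in $\ell_1$. This gives the convergence of $\blambda_N$ and of $D(\blambda_N)$. The $\P$-probability of a cycle longer than $(2/s)\log L$ is at most $CL\sum_{k>(2/s)\log L}\e^{-ks}\to0$. So with conditional probability tending to one there is no such cycle, apart from the distinguished one in the condensed phase. In that case $\mathsf L_1=M=V\Delta(\xi)+\sqrt{V/(b\beta)}\,X_0$, and (b) follows.\qed

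\begin{proofsect}{Proof of Corollary~\ref{cor-select}}
At coexistence, Theorem~\ref{thm-sharp} gives
\[
\frac{\nu_{N,\mu_N}(\Acal_N(\xi^2))}{\nu_{N,\mu_N}(\Acal_N(\xi^1))}\sim\mathsf K\,V^{(1-d)/2}\,\e^{\beta V(\mu_N-\mu^*)(\varrho(\xi^2)-\varrho(\xi^1))},
\]
and the sum of the two probabilities tends to one. Together with Theorem~\ref{thm-sharp}(b) this proves (a).

On the set $\Ucal_\eps$ belonging to $\xi$, with $1/\eps>K$, the variable $D-D_K$ is within $\eps/(b\beta)$ of $\varrho(\xi)-D_K(\xi)$. By Lemma~\ref{lem-local}, which holds for every $\mu$, the configurations outside these sets contribute $o(1)$ to the expectation. So $\E_{\nu_{N,\mu}}[D-D_K]$ converges to the average of $\varrho(\xi)-D_K(\xi)$ with respect to the limiting probabilities of the phases. Let $K\to\infty$ to obtain (b).
\end{proofsect}

\appendix

\section{The Lambert function}\label{app-W}
For $t\ge0$ let $w_-(t)\le1\le w_+(t)$ be the solutions of $E(w)=w-1-\log w=t$. In the notation of \cite{CGHJK96},
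\[
w_-(t)=-W_0(-\e^{-1-t})=\sum_{n\ge1}\frac{n^{n-1}}{n!}\e^{-n(1+t)},\qquad w_+(t)=-W_{-1}(-\e^{-1-t}).
\]
The series shows that $w_-$ is analytic for $\operatorname{Re}t>0$, with $|w_-(t)|\le w_-(\operatorname{Re}t)$. From $w=\e^{w-1-t}$ we get
\begin{equation}\label{W1}
w_-(t)\le\e^{-t}.
\end{equation}
The function $\phi=-w_-'=w_-/(1-w_-)$ is strictly decreasing on $(0,\infty)$. So for $t\ge0$ and $\sigma>0$,
\begin{equation}\label{W2}
\sum_{n\ge1}\phi(t+n\sigma)\le\frac1\sigma\int_t^\infty\phi=\frac{w_-(t)}\sigma .
\end{equation}
Define the continuous function $\gamma\ge0$ by
\begin{equation}\label{W3}
\frac{\gamma(t)^2}2=\int_{w_-(t)}^{w_+(t)}\big(t-E(w)\big)\,\d w=\frac12(w_+-w_-)(w_++w_--2).
\end{equation}
The second equality is an integration by parts. Differentiating the integral gives $\gamma\gamma'=w_+-w_-$. Since $w_++w_--2<w_+-w_-$ for $t>0$, we conclude that
\begin{equation}\label{W4}
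\gamma(t)<w_+(t)-w_-(t)\quad\text{and}\quad\gamma'(t)>1\qquad\text{for }t>0 .
\end{equation}
Finally,
\begin{equation}\label{W5}
t\phi(t)\le2/9\qquad\text{for }t>0 .
\end{equation}
This is equivalent to $f(y)=\frac29(1/y-1)-E(y)\ge0$ on $(0,1]$. The latter holds because $f'(y)=-(y-\frac13)(y-\frac23)/y^2$, $f(\frac13)=\frac{10}9-\log3>0$ and $f(1)=0$.

\section{The one-dimensional weights}\label{app-one}
Here $\theta_k=\theta_1k^{-1/2}$, so
\begin{equation}\label{E1}
E_k(s)=E_1(s)+(k-1)s-\tfrac12\log k,
\end{equation}
and \eqref{gap} fails. We replace it by explicit choices in \eqref{merge}. The values of $h$ that we need are
\[
h(\tfrac35)<0.234,\qquad h(\tfrac34)<0.4035,\qquad h(\tfrac45)<0.479,\qquad h(\tfrac78)<0.6151 .
\]

\begin{proofsect}{Proof of Proposition~\ref{prop-branch}}
Suppose that $w:=w_j\ge1$ with $j\ge2$. By Lemma~\ref{lem-nec}(b), $v=0$ and $w_k\le1$ for $k\ne j$. Put
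\[
P=\frac j{j-1}\in(1,2],\qquad\kappa=\frac{P\log P}{P-1},\qquad t=\frac{u_{j-1}}{u_j},\qquad\ell=js-w+1=\log\frac{\e\theta_j}{u_j}.
\]
The formula $\kappa=\int_0^1P(1-y+yP)^{-1}\d y$ shows that $\kappa$ is concave in $P\in[1,2]$, with endpoint values $1$ and $2\log2$.

In \eqref{merge} take $\delta_k=u_jy_k$, and write
\[
S=\sum_ky_k,\qquad Q=\frac12S^2+\frac12\sum_ky_k^2,\qquad C=\sum_k\frac{ju_k}{ku_j}\,h\Big(\frac{\delta_k}{u_k}\Big).
\]
After multiplication by $j/u_j$, \eqref{merge} reads $\ell S+C\ge Q+(w-1)(Q-S)$. So we reach a contradiction by finding admissible $y_k$ with
\[
Q\ge S\qquad\text{and}\qquad Q-\ell S-C>0 .
\]

\step{Case 1: $t<1$.} Exchanging $u_{j-1}$ and $u_j$ changes only the entropy terms of $\Phi_m$. As $\theta_{j-1}=\sqrt P\,\theta_j$, minimality gives
\[
\int_{tu_j}^{u_j}\Big((P-1)\log\frac x{\theta_j}-\frac P2\log P\Big)\d x\ge0 .
\]
Evaluating the integral, we obtain
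\[
\ell+\frac\kappa2\le\frac{t\log(1/t)}{1-t}\le\sqrt t\le\frac35t+\frac5{12}.
\]
Choose $y_{j-1}=y:=3t/5$ and $y_j=1-\eta$ with $\eta=t^2/5$, and let all other $y_k$ vanish. Then $Q-S=y^2-\eta y-\eta+\eta^2>0$. Also $Q-yS=(1-\eta)^2$ and $C=h(1-\eta)+Pth(\frac35)$. Hence
\[
Q-\ell S-C\ge\Big(\frac\kappa2-\frac5{12}\Big)S+\eta E(\eta)-Pt\,h(\tfrac35).
\]
For fixed $t$ the right side is concave in $P$, so it suffices to check $P=1$ and $P=2$. At these points $\frac\kappa2-\frac5{12}$ exceeds $0.08$ and $0.27$ respectively. Since $E(\eta)\ge E(\frac15)>0.8$, the right side is at least
\[
0.144t^2-0.186t+0.08\quad(P=1),\qquad0.106t^2-0.306t+0.27\quad(P=2).
\]
Both polynomials have negative discriminant.

\step{Case 2: $t\ge1$.} We have $w_{j-1}=wt/P$. So Lemma~\ref{lem-nec}(b) gives $2\le2w\le1+P/t$, and hence $t\le P$ and $w\le3/2$. By \eqref{E1}, $s=E(w)-E(wt/P)+\frac12\log P$. With $j=P/(P-1)$ and $w\geq1$ this yields
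\[
\ell+\frac\kappa2=1+\frac{P\log t-w(t-1)}{P-1}\le1+\int_1^t\frac{P-x}{P-1}\,\frac{\d x}x\le2+2\log t-t\le\frac t2+2\log\frac43 .
\]
Here we used $(P-x)/(P-1)\le2-x$, and then the tangent at $t=4/3$. Again by \eqref{E1},
\[
E(w_{j+1})=2E(w)-E(w_{j-1})+\frac12\log\frac{j^2}{j^2-1}\le2E(\tfrac32)+\frac12\log\frac43<0.34<E(\tfrac38).
\]
So $w_{j+1}\ge3/8$, and $u_{j+1}/u_j\ge\frac23\cdot\frac38\cdot\frac23=\frac16$. We may therefore choose
\[
(y_{j-1},y_j,y_{j+1})=(\tfrac34t,\tfrac78,\tfrac16).
\]
Then $2(Q-S)=(S-1)^2+\sum_ky_k^2-1>0$. Moreover
\[
S=\frac34t+\frac{25}{24},\qquad Q\ge\frac9{16}t^2+\frac{25}{32}t+0.939,\qquad C\le Pt\,h(\tfrac34)+h(\tfrac78)+\frac P{6(2P-1)},
\]
where the last term uses $h(x)\le x$ and $j/(j+1)=P/(2P-1)$. For fixed $t$, the resulting lower bound on $Q-\ell S-C$ is concave in $P\in[1,2]$. It is at least
\[
\tfrac3{16}t^2-0.2t+0.07\quad(P=1),\qquad\tfrac3{16}t^2-0.46t+0.33\quad(P=2).
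\]
Again both discriminants are negative.
\end{proofsect}

\begin{proofsect}{Proof of Lemma~\ref{lem-susc}}
\textbf{Step 1: We have $s>\frac38u_1$.} Suppose not. In \eqref{merge} take $\delta_1=\frac45u_1$ and any admissible $\delta_2,\delta_3,\delta_4$, with sum $T$. Using $h(x)\le x$ for the last three indices, we get $f(u_1)\le0$, where
\[
f(z)=0.34z^2+(0.425T-0.479)z+\frac{T^2}2+\sum_{k=2}^4\Big(\frac{\delta_k^2}2-\frac{\delta_k}k\Big).
\]
This function is increasing for $z\ge1$. The choice $T=0$ shows that $u_1<1.41$. If $u_1\in[z_0,z_1]$ with $z_0\ge1$, then by \eqref{E1}
\[
E(w_k)\le\bar E_k:=E(z_1)+\tfrac38(k-1)z_1-\tfrac12\log k .
\]
So $\delta_k<1/k$ is admissible provided that $E(k\delta_k)\ge\bar E_k$. In the following table, triples refer to $k=2,3,4$.
\[
\begin{array}{c|c|c|c|c}
[z_0,z_1]&\delta_k&\bar E_k\le&E(k\delta_k)\ge&f(z_0)\ge\\\hline
{[1,\,1.2]}&0.29,\ 0.12,\ 0.05&0.122,\ 0.369,\ 0.675&0.124,\ 0.381,\ 0.809&0.015\\
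{[1.2,\,1.41]}&0.22,\ 0.09,\ 0.04&0.249,\ 0.575,\ 0.960&0.260,\ 0.579,\ 0.992&0.033
\end{array}
\]
In both rows $f(u_1)\ge f(z_0)>0$, a contradiction.

\step{Step 2: The bound on $\hat\chi$.} The ratio $\sigma(z)/z=1-z^{-1}\log(z/\theta_1)$ is decreasing for $z<\e\theta_1$. So for $z=1+x\in[1,u_1]$, Step 1 gives $\sigma:=\sigma(z)>\frac38(1+x)$. The tangent to $E$ at $24/19$ gives $E(1+x)\ge\frac5{24}x-0.026$. Since $\frac38-\frac12\log2>0.028$, \eqref{E1} yields
\[
E_2(\sigma)>\tfrac7{12}x,\qquad E_{k+1}(\sigma)-E_k(\sigma)\ge\sigma-\tfrac12\log\tfrac32\ge0.172+\tfrac38x\quad(k\ge2).
\]
In particular $E_k(\sigma)>0$ for all $k\ge2$. Let $\lambda=8/21$. By \eqref{W5}, $x\phi(E_2(\sigma))\le\lambda$, which is equivalent to $w_-(E_2(\sigma))\le\lambda/(\lambda+x)$. Now \eqref{W2} and the Cauchy--Schwarz inequality give
\[
x\hat\chi(\sigma)\le\lambda+\frac{\lambda x}{(\lambda+x)(0.172+\frac38x)}
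\le\lambda+\frac\lambda{\big(\sqrt{1/7}+\sqrt{0.172}\big)^2}\le\lambda+\frac85\lambda=\frac{104}{105}<1 .
\]
This completes the proof.
\end{proofsect}

\end{document}
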